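\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\un}{{\mathbb I}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ker}{{\rm Ker\,}}
\newcommand{\Ran}{{\rm Ran\,}}
\newcommand{\re}{{\rm Re\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\proof}{\noindent{\bf Proof}}
\newcommand{\ep}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

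\begin{document}

\title{Strict Positivity of the Entropy Production of\\ Quantum Reset Models at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the steady-state entropy production of a multi-partite Quantum Reset Model vanishes, the Hamiltonian $gH$ being shared among the reservoirs according to an affine combination. For tri-partite systems, Haack and Joye obtained a positivity criterion to leading order in $g$, under genericity hypotheses and up to one possibly exceptional combination. We show that there is no exceptional combination, and that the criterion holds for every $H$ and every $g\neq0$. Either $H$ commutes with the product of the reset states and a faithful state of the central system, and the entropy production vanishes identically, or the entropy production lies between positive multiples of $g^2/(1+g^4)$ and $g^2/(1+g^2)$. Both behaviours occur. The main step concerns arbitrary Lindbladians: we find all affine combinations for which zero entropy production forces the steady state to be stationary for each reservoir separately.
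\end{abstract}

\section{Introduction}

A small quantum system in contact with several reservoirs is commonly described by a Lindblad equation \cite{L} whose generator is a sum of terms, one per reservoir. Spohn and Lebowitz \cite{LS,S} attached to such a decomposition a non-negative entropy production, whose strict positivity in the steady state signals that the system is out of equilibrium. When each term satisfies the detailed balance condition, the theory is well developed, see \cite{JPW}, and Aschbacher and Spohn \cite{AS} gave an algebraic criterion for strict positivity. Much less is known when the reservoirs act locally on a composite system. Detailed balance then fails in general, and a state may produce no entropy with respect to a reservoir without being stationary for it.

Quantum Reset Models (QRMs) are the simplest models of this kind: each reservoir replaces the state of one subsystem by a given reset state, at a given rate. Haack and Joye \cite{HJ1,HJ2} studied a tri-partite system $A-C-B$, reset at its two ends and coupled by a Hamiltonian $gH$, of which the fractions $\lambda$ and $1-\lambda$ are attributed to the two reservoirs, with $\lambda\in\R\setminus\{0,1\}$. They assume that three effective Hamiltonians have simple spectra and distinct Bohr frequencies, that three effective generators have one-dimensional kernels, and that the limiting steady states are faithful. Their main result, Theorem 7.2 and Proposition 7.4 of \cite{HJ2}, states that the steady state $\rho_g^+=\rho_0+O(g)$ has entropy production
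$$
\sigma(\rho_g^+)=g^2\sigma^{(2)}(\lambda)+O_\lambda(g^3),
$$
that $\sigma^{(2)}\not\equiv0$ if and only if $[H,\rho_0]\neq0$, and that in this case $\sigma^{(2)}(\lambda)>0$ with the possible exception of one value $\lambda_0$. Affine splittings of QRMs also appear in \cite{JP}, where the entropy production is computed under detailed balance. We are not aware of any result that decides whether $\lambda_0$ exists, or that treats general tri-partite QRMs beyond small $g$.

\medskip

We settle both questions here, assuming only that the reset states are faithful. If $[H,\rho_0]=0$, the entropy production is zero for all $g$. Otherwise, for every $\lambda\in\R\setminus\{0,1\}$ there are $c,c'>0$ such that
$$
c\,\frac{g^2}{1+g^4}\leq\sigma(\rho_g^+)\leq c'\,\frac{g^2}{1+g^2},\qquad\forall\,g\neq0 .
$$
In particular $\sigma^{(2)}(\lambda)>0$ without exception. The powers of $g$ are optimal, and the values $\lambda\in\{0,1\}$ must be excluded. The steady states need not be unique. The same holds for any number of reset subsystems, provided the coefficients of the combination are non-zero and either all positive, or all negative but one.

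This sign condition comes from a result on general Lindbladians. It is necessary and sufficient for zero entropy production to imply, whatever the Hamiltonian and the dissipators, that the steady state is stationary for each reservoir. With two reservoirs it always holds.

Our estimates on a single Lindbladian rest on known ideas. We use the resolvent of the relative modular operator, as in the work of Lesniewski and Ruskai \cite{LR} on the monotonicity of the relative entropy, to obtain an infinitesimal and stable form of Petz's equality condition \cite{P}. Stability results in the same spirit were proved in \cite{CV} for the data processing inequality, and in \cite{BCV} for Lindbladians with detailed balance. The new ingredients are an orthogonality relation that couples the reservoirs through their common Hamiltonian, and the argument that rules out $\lambda_0$.

\medskip

Section \ref{sec:ep} contains the estimates for one Lindbladian, and Section \ref{sec:aff} combines them for affine splittings. Multi-partite QRMs are introduced in Section \ref{sec:qrm}, and the main theorem is stated and proved in Section \ref{sec:main}. The last section shows on two qubits that the theorem is sharp, and proves some properties of a three-qubit chain that were observed numerically in \cite{HJ2}.

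\section{Entropy production without detailed balance}\label{sec:ep}

Throughout, $\cH$ has finite dimension $n$ and $\|\cdot\|$ is the Hilbert--Schmidt norm on $\cB(\cH)$. A state is faithful if it is positive definite. Consider a Lindbladian
\begin{equation}\label{lind}
\cL(\cdot)=-i[K,\cdot]+\cD(\cdot),\qquad \cD(\cdot)=\sum_l\Big(V_l\cdot V_l^*-\frac12\{V_l^*V_l,\cdot\}\Big),
\end{equation}
with $K=K^*$ and finitely many jump operators $V_l$. We call $\cD$ a dissipator. Suppose $\cL$ has a faithful steady state $\omega$. The entropy production (EP) of a faithful state $\rho$ is \cite{S}
\begin{equation}\label{ep1}
\sigma_\cL(\rho)=\tr\big(\cL(\rho)(\ln\omega-\ln\rho)\big).
\end{equation}
The Hilbert--Schmidt adjoint of $\cL$ satisfies Lindblad's identity \cite{L}
\begin{equation}\label{diss}
\cL^\dagger(Y^*Y)=\cL^\dagger(Y)^*Y+Y^*\cL^\dagger(Y)+G(Y),\qquad G(Y)=\sum_l[V_l,Y]^*[V_l,Y].
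\end{equation}

Let $\rho=\sum_ar_aP_a$ be the spectral decomposition of $\rho$, and let $\Lambda_\rho$ be the derivative of the logarithm at $\rho$. It multiplies $P_aYP_b$ by $(\ln r_a-\ln r_b)/(r_a-r_b)$, read as $1/r_a$ if $a=b$. Hence $\Lambda_\rho\geq1$ on the Hilbert--Schmidt space, and
\begin{equation}\label{lam}
\Lambda_\rho([K,\rho])=[K,\ln\rho],\qquad \tr\big((\rho-\omega)(\ln\rho-\ln\omega)\big)\geq\|\rho-\omega\|^2,
\end{equation}
the inequality being obtained by integrating along the segment from $\omega$ to $\rho$. We also need the representation, see \cite{SBT},
\begin{equation}\label{kernel}
\Lambda_\rho(Y)=\int_\R\rho^{-\frac12-it}\,Y\,\rho^{-\frac12+it}\,b(t)\,dt,\qquad b(t)=\frac{\pi}{2\cosh^2(\pi t)},
\end{equation}
which follows from $\int_\R\e^{it\nu}b(t)dt=(\nu/2)/\sinh(\nu/2)$.

We first write the EP as an integral of squares. This is a differential version of the monotonicity argument of \cite{LR}.

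\begin{lem}\label{lem:formula}
Let $\Delta(Y)=\rho Y\omega^{-1}$ and $Z_u=(\Delta+u)^{-1}(\un)$. Then
\begin{equation}\label{formula}
\sigma_\cL(\rho)=\int_0^\infty\Big(u\,\tr\big(\rho\,G(Z_u^*)\big)+u^2\,\tr\big(\omega\,G(Z_u)\big)\Big)du\geq0 .
\end{equation}
\end{lem}
\proof: Fix $u>0$ and set $Z=Z_u$, $W=\cL^\dagger(Z)$. By (\ref{diss}),
\begin{align*}
\tr\big(\cL(\rho)ZZ^*\big)&=2\re\tr(W^*\rho Z)+\tr\big(\rho\,G(Z^*)\big),\\
0=\tr\big(\cL(\omega)Z^*Z\big)&=2\re\tr(W^*Z\omega)+\tr\big(\omega\,G(Z)\big).
\end{align*}
Add $u$ times the second line to the first. Since $\rho Z+uZ\omega=\omega$ and $\tr(W^*\omega)=\tr(Z^*\cL(\omega))=0$, we get
\begin{equation}\label{step}
\tr\big(\cL(\rho)Z_uZ_u^*\big)=\tr\big(\rho\,G(Z_u^*)\big)+u\,\tr\big(\omega\,G(Z_u)\big).
\end{equation}
Let $\omega=\sum_bq_bQ_b$ be the spectral decomposition of $\omega$. Then $Z_u=\sum_{a,b}(u+r_a/q_b)^{-1}P_aQ_b$, and as $R\to\infty$,
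$$
\int_0^R\frac{u\,du}{(u+r_a/q_b)(u+r_{a'}/q_b)}=\ln R+\ln q_b-\frac{r_a\ln r_a-r_{a'}\ln r_{a'}}{r_a-r_{a'}}+o(1),
$$
where the last quotient is $1+\ln r_a$ if $a=a'$. Multiplying by $P_aQ_bP_{a'}$ and summing yields
$$
\int_0^Ru\,Z_uZ_u^*\,du=(\ln R-1)\un+\ln\omega-\ln\rho+o(1).
$$
Together with (\ref{step}) and $\tr\,\cL(\rho)=0$, this gives (\ref{formula}). \ep

The next result lists the consequences of a small EP. It is essential that the constant does not depend on the Hamiltonian.

\begin{prop}\label{prop:stab}
Suppose $\rho,\omega\geq m\un$ with $m>0$. Set $X=\ln\rho-\ln\omega$ and $\eps=\sigma_\cL(\rho)^{1/2}$. There is $M$, depending only on $n$, $m$ and the $V_l$, such that

i) $\|[V_l,X]\|=\|[V_l^*,X]\|\leq M\eps$ for all $l$,

ii) $\|\Lambda_\rho(\cL(\rho))+i[K,X]\|\leq M\eps$,

iii) $\|[X,[K,\ln\omega]]\|\leq M\eps$.
\end{prop}
\proof: The value of $M$ may change from line to line. Let $V$ be one of the operators $V_l$, $V_l^*$. Since $\|[V_l,Z_u^*]\|=\|[V_l^*,Z_u]\|$, Lemma \ref{lem:formula} gives
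$$
\int_1^2\|[V,Z_u]\|^2du\leq\eps^2/m .
$$
The operator $\Delta$ is self-adjoint with spectrum in $[m,1/m]$, and $u\mapsto\det(\Delta+u)[V,Z_u]$ is a matrix-valued polynomial of degree less than $n^2$. All norms on the space of such polynomials are equivalent, so this polynomial is bounded by $M\eps$ on the disc $|u|\leq2/m$. Let $\cal C$ be the circle with diameter $[m/2,2/m]$. For $\zeta\in\cal C$ we have $|\det(\Delta-\zeta)|\geq(m/2)^{n^2}$, hence $\|[V,Z_{-\zeta}]\|\leq M\eps$. Now
$$
\rho^z\omega^{-z}=\Delta^z(\un)=-\frac1{2i\pi}\oint_{\cal C}\zeta^zZ_{-\zeta}\,d\zeta,
$$
and $|\arg\zeta|\leq\pi/2$ on $\cal C$. Therefore $\|[V,\rho^z\omega^{-z}]\|\leq M\eps\,\e^{\pi|\im z|/2}$ for $|\re z|\leq2$.

Write $V^\rho(z)=\rho^{-z}V\rho^z$, and similarly for $\omega$. The entire function $F=V^\rho-V^\omega$ satisfies
$$
F(z)=\rho^{-z}[V,\rho^z\omega^{-z}]\,\omega^z,\qquad F'(z)=-[\ln\rho,F(z)]-[X,V^\omega(z)].
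$$
The first identity bounds $F$ for $|\re z|\leq 2$, and Cauchy's estimate then bounds $F'$ for $|\re z|\leq1$. We obtain
\begin{equation}\label{orbit}
\|V^\rho(z)-V^\omega(z)\|+\|[X,V^\omega(z)]\|\leq M\eps\,\e^{\pi|\im z|/2},\qquad|\re z|\leq1 .
\end{equation}
The case $z=0$ is i).

Next, with $z=\frac12+it$, formula (\ref{kernel}) shows that $\Lambda_\rho(\cD(\rho))$ equals
$$
\sum_l\int_\R\Big(V_l^\rho(z)(V_l^*)^\rho(-\bar z)-\tfrac12(V_l^*)^\rho(z)V_l^\rho(z)-\tfrac12(V_l^*)^\rho(-\bar z)V_l^\rho(-\bar z)\Big)b(t)\,dt,
$$
and the same holds with $\omega$ in place of $\rho$. Each factor is bounded uniformly in $t$, and $b(t)\leq2\pi\e^{-2\pi|t|}$. So (\ref{orbit}) and the Leibniz rule give
$$
\|\Lambda_\rho(\cD(\rho))-\Lambda_\omega(\cD(\omega))\|+\|[X,\Lambda_\omega(\cD(\omega))]\|\leq M\eps .
$$
By (\ref{lam}) and $\cL(\omega)=0$, we have $\Lambda_\omega(\cD(\omega))=i[K,\ln\omega]$ and $\Lambda_\rho(\cD(\rho))=\Lambda_\rho(\cL(\rho))+i[K,\ln\rho]$. This proves ii) and iii). \ep

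\begin{rem}\label{rem:indep}
The EP (\ref{ep1}) does not depend on the choice of the faithful steady state $\omega$. Indeed, if $\omega'$ is another one, i) and ii) with $\rho=\omega'$ show that $X=\ln\omega'-\ln\omega$ commutes with $V_l$, $V_l^*$ and $K$. Hence $\cL^\dagger(X)=0$.
\end{rem}

\section{Affine combinations of the Hamiltonian}\label{sec:aff}

Let $\cJ$ be a finite set of reservoirs with arbitrary dissipators $\cD_j$, let $H=H^*$, and set
\begin{equation}\label{split}
\cL=\sum_{j\in\cJ}\cL_j,\qquad\cL_j(\cdot)=-i\lambda_j[H,\cdot]+\cD_j(\cdot),\qquad\lambda_j\in\R,\quad\sum_{j\in\cJ}\lambda_j=1 .
\end{equation}
Suppose that $\cL$ and the $\cL_j$ have faithful steady states $\rho$ and $\omega_j$. Following \cite{LS,HJ2}, the EP of $\rho$ is
\begin{equation}\label{eptot}
\sigma(\rho)=\sum_{j\in\cJ}\sigma_{\cL_j}(\rho)=\sum_{j\in\cJ}\tr\big(\cL_j(\rho)\ln\omega_j\big).
\end{equation}
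We consider the following condition on the coefficients, which is automatic if $|\cJ|=2$.

\medskip
\noindent{\bf Aff}:\\
Either no $\lambda_j$ is negative, or exactly one $\lambda_j$ is positive.

\begin{thm}\label{thm:gen}
Assume {\bf Aff} and $\rho,\omega_j\geq m\un>0$. Set $X_j=\ln\rho-\ln\omega_j$ and $\eps=\sigma(\rho)^{1/2}$. There is $M$, depending only on $n$, $m$, the jump operators and the coefficients, such that for all $j\in\cJ$,
\begin{equation}\label{gen}
\|\lambda_j[H,X_j]\|^2\leq M\|H\|\,\eps,\qquad\|\cL_j(\rho)\|^2\leq M\big(\|H\|\,\eps+\eps^2\big).
\end{equation}
In particular, $\sigma(\rho)=0$ if and only if $\cL_j(\rho)=0$ for all $j\in\cJ$.
\end{thm}

\begin{prop}\label{prop:opt}
For any affine combination that violates {\bf Aff}, there are a Hamiltonian and dissipators on $\C^3$, with faithful steady states $\rho$ and $\omega_j$, such that $\sigma(\rho)=0$ while $\cL_j(\rho)\neq0$ for some $j$.
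\end{prop}

\proof\ of Theorem \ref{thm:gen}: Introduce the self-adjoint operators
$$
x_j=i[H,X_j],\qquad v=i[H,\ln\rho],\qquad y=\sum_j\lambda_jx_j,
$$
and note that $\|x_j\|,\|v\|\leq M\|H\|$. We apply Proposition \ref{prop:stab} to each $\cL_j$, using $\sigma_{\cL_j}(\rho)\leq\eps^2$. Since $\sum_j\cL_j(\rho)=0$, point ii) gives $\|y\|\leq M\eps$. Point iii) gives the approximate orthogonality relation
\begin{equation}\label{orth}
\big|\lambda_j\,\tr\big(x_j(v-x_j)\big)\big|=\big|\tr\big(H\,[X_j,[\lambda_jH,\ln\omega_j]]\big)\big|\leq M\|H\|\,\eps .
\end{equation}
Summing over $j$ and using $|\tr(yv)|\leq M\|H\|\eps$, we get
\begin{equation}\label{sumsq}
\Big|\sum_j\lambda_j\|x_j\|^2\Big|\leq M\|H\|\,\eps .
\end{equation}
If no coefficient is negative, this proves the first bound in (\ref{gen}). If $\lambda_k$ is the only positive coefficient, expanding $\sum_j\lambda_j\|x_j-x_k\|^2$ with $\sum_j\lambda_j=1$ gives
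$$
\|x_k\|^2+\sum_{j\neq k}|\lambda_j|\,\|x_j-x_k\|^2=2\,\tr(yx_k)-\sum_j\lambda_j\|x_j\|^2\leq M\|H\|\,\eps,
$$
and the first bound follows again. Finally, $\Lambda_\rho\geq1$ and point ii) give $\|\cL_j(\rho)\|\leq\|\lambda_jx_j\|+M\eps$, which yields the second bound. The last statement follows from (\ref{gen}) and (\ref{eptot}). \ep

For $\eps=0$, relation (\ref{orth}) places the $x_j$ with $\lambda_j\neq0$ on the sphere with diameter $[0,v]$, and $y=0$ says that the origin is an affine combination of these points. Condition {\bf Aff} is what makes this impossible unless they all vanish. The next proof realizes the other configurations.

\medskip

\proof\ of Proposition \ref{prop:opt}: At least two coefficients are positive and at least one is negative. Split the positive ones into two groups with sums $\alpha,\alpha'>0$, and let $-\nu<0$ be the sum of the negative ones, so that $\alpha+\alpha'=1+\nu$. For $r$ slightly smaller than $1+\nu$, there are complex numbers $\zeta_0,\dots,\zeta_3$ of modulus one with
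$$
\alpha\zeta_1+\alpha'\zeta_2=r=\zeta_0+\nu\zeta_3,
$$
and necessarily $\zeta_3\neq\zeta_0$. Dividing by $\zeta_0$, we find angles $\theta_j$ such that $\sum_j\lambda_j\e^{2i\theta_j}=1$, with $\sin\theta_j\neq0$ whenever $\lambda_j<0$.

In the canonical basis $\{e_0,e_1,e_2\}$, set $\rho={\rm diag}(2,1,1)/4$ and
$$
f_j=\cos\theta_j\,e_1+\sin\theta_j\,e_2,\qquad f_j^\perp=-\sin\theta_j\,e_1+\cos\theta_j\,e_2 .
$$
The Hamiltonian $H=|e_0\ket\bra e_1|+|e_1\ket\bra e_0|$ decomposes as $H=H_j+H_j'$, where
$$
H_j=\cos\theta_j\big(|e_0\ket\bra f_j|+|f_j\ket\bra e_0|\big),\qquad H_j'=-\sin\theta_j\big(|e_0\ket\bra f_j^\perp|+|f_j^\perp\ket\bra e_0|\big).
$$
The choice of the angles gives $\sum_j\lambda_j\cos\theta_jf_j=e_1$, hence $\sum_j\lambda_jH_j'=0$.

Let $\Pi_j$ be the projector onto the span of $e_0$ and $f_j$. For $\gamma$ large, $T_j=\frac43\big(\Pi_j\rho+i\lambda_j\gamma^{-1}[H_j,\rho]\big)$ is a state supported in $\Ran\Pi_j$. The jump operators $(\gamma T_j)^{1/2}|a\ket\bra a'|$, with $a,a'\in\{e_0,f_j\}$, define the dissipator
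$$
\cD_j(\cdot)=\gamma\Big(T_j\,\tr(\Pi_j\,\cdot)-\tfrac12\{\Pi_j,\cdot\}\Big).
$$
The map $-i\lambda_j[H_j,\cdot]+\cD_j$ annihilates both $\rho$ and $|f_j^\perp\ket\bra f_j^\perp|$. The faithful state $\omega_j=(4\rho+|f_j^\perp\ket\bra f_j^\perp|)/5$ commutes with $H_j'$. Therefore
$$
\cL_j(\omega_j)=0,\qquad\cL_j(\rho)=-i\lambda_j[H_j',\rho].
$$
It follows that $\cL(\rho)=0$ and $\tr(\cL_j(\rho)\ln\omega_j)=0$ for all $j$, while $\cL_j(\rho)\neq0$ if $\lambda_j<0$. \ep

\begin{rem}
If each reservoir resets the whole system, $\cD_j=\gamma_j(\tau_j\,\tr(\cdot)-\cdot)$ with $\tau_j>0$, condition {\bf Aff} is not needed. The jump operators span $\cB(\cH)$, so $\sigma(\rho)=0$ forces $\rho=\omega_j$ by Proposition \ref{prop:stab} i). If all $\tau_j$ equal $\tau$ and $[H,\tau]\neq0$, then $\rho\neq\tau$ and $\cL_j(\rho)=(\gamma_j-\lambda_j\Gamma)(\tau-\rho)$, with $\Gamma=\sum_j\gamma_j$. The EP thus vanishes exactly for $\lambda_j=\gamma_j/\Gamma$. This extends Proposition 4.5 of \cite{HJ2} from convex to all affine combinations.
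\end{rem}

\section{QRMs on multi-partite Hilbert spaces}\label{sec:qrm}

From now on $\cH=\cH_C\otimes\bigotimes_{j\in\cJ}\cH_j$ with $|\cJ|\geq2$. Operators on some of the factors are identified with operators on $\cH$, and $\tr_j$ is the partial trace over $\cH_j$. Our only hypothesis on the model is the following.

\medskip
\noindent{\bf Diss}:\\
For each $j\in\cJ$, the reset rate $\gamma_j$ is positive and the reset state $\tau_j$ on $\cH_j$ is faithful.
\medskip

Set $\tau=\bigotimes_j\tau_j$, $\Gamma=\sum_j\gamma_j$, and
$$
E_j(\rho)=\tau_j\otimes\tr_j(\rho),\qquad\cD_j=\gamma_j(E_j-1),\qquad\cD=\sum_{j\in\cJ}\cD_j,\qquad E=\prod_{j\in\cJ}E_j .
$$
The $E_j$ are commuting projectors, so $\Ker\cD=\Ran E$ consists of the operators $Y_C\otimes\tau$. If $\tau_j=\sum_at_{j,a}|a\ket\bra a|$, the jump operators of $\cD_j$ are $V_{j,ab}=(\gamma_jt_{j,a})^{1/2}|a\ket\bra b|$, see \cite{HJ1}. They span $\cB(\cH_j)$. Given any $H=H^*\in\cB(\cH)$ and $g\neq0$, we study
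\begin{equation}\label{model}
\cL_g=-ig[H,\cdot]+\cD=\sum_{j\in\cJ}\cL^j_{\lambda_jg},\qquad\cL_s^j=-is[H,\cdot]+\cD_j .
\end{equation}
The tri-partite model of \cite{HJ2} is the case $\cJ=\{A,B\}$, $\lambda_A=\lambda$, $\lambda_B=1-\lambda$.

To treat the total and partial Lindbladians together, let $\emptyset\neq\cI\subset\cJ$ and $\cL_s^\cI=-is[H,\cdot]+\sum_{j\in\cI}\cD_j$. Let $\cF_\cI$ be the algebra of operators that commute with $H$ and with $\cB(\cH_j)$ for all $j\in\cI$. Let $\kappa\geq1$ be the largest of the ratios $t_{j,a}/t_{j,b}$. The next lemma replaces the genericity and positivity hypotheses of \cite{HJ2}.

\begin{lem}\label{lem:steady}
Assume {\bf Diss}, and let $\eta\geq m_0\un>0$ be a state. For $s\neq0$ there is a unique $\omega_s\in\Ker\cL_s^\cI$ such that $\tr(\omega_sY)=\tr(\eta Y)$ for all $Y\in\cF_\cI$. It is a state, namely the long time average of $\e^{t\cL_s^\cI}(\eta)$, and
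\begin{equation}\label{unif}
\omega_s\geq\frac{m_0}{n\,\kappa^{n-1}}\,\un .
\end{equation}
Moreover, $s\mapsto\omega_s$ is a rational function with no pole on $\R\cup\{\infty\}$.
\end{lem}
We call $\omega_s$ the steady state of $\cL_s^\cI$ issued from $\eta$.

\medskip

\proof: Write $\cL=\cL_s^\cI$, and let $V_l$ be its jump operators. The semigroup $\e^{t\cL}$ is bounded, so the time average $\omega$ exists, is a steady state, and $\Ker\cL\cap\Ran\cL=\{0\}$. Since $\cF_\cI\subset\Ker\cL^\dagger$, the states $\omega$ and $\eta$ agree on $\cF_\cI$.

Let $p_1\geq\dots\geq p_n\geq0$ be the eigenvalues of $\omega$. Suppose $p_k>\kappa p_{k+1}$, and let $P$ be the spectral projector of $\omega$ for $\{p_{k+1},\dots,p_n\}$, with $P^\perp=\un-P$. The identity $\tr(P\cL(\omega))=0$ reads
$$
\sum_l\tr(PV_l\,\omega P^\perp V_l^*)=\sum_l\tr(P^\perp V_l\,\omega PV_l^*).
$$
Since $V_{j,ab}^*=(t_{j,a}/t_{j,b})^{1/2}V_{j,ba}$, this implies
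$$
p_k\sum_l\|PV_lP^\perp\|^2\leq p_{k+1}\sum_l\|P^\perp V_lP\|^2\leq\kappa p_{k+1}\sum_l\|PV_lP^\perp\|^2 .
$$
Hence $PV_lP^\perp=0$ for all $l$, and $P$ commutes with $\cB(\cH_j)$, $j\in\cI$. Then $P\cL(\omega)P^\perp=0$ reduces to $[PHP^\perp,\omega]=0$. The spectra of $\omega$ on $\Ran P$ and $\Ran P^\perp$ are disjoint, so $PHP^\perp=0$ and $P\in\cF_\cI$. Now take the largest such $k$, or $k=0$ and $P=\un$ if there is none. Then
$$
m_0\leq\tr(P\eta)=\tr(P\omega)\leq n\kappa^{n-1}p_n,
$$
which is (\ref{unif}).

Uniqueness follows from Frigerio's argument \cite{F}. If $\cL^\dagger(Y)=0$, then (\ref{diss}) gives $\tr(\omega G(Y))=0$, so $Y$ commutes with the $V_l$, and then with $H$. Thus $\Ker\cL^\dagger=\cF_\cI$. An element of $\Ker\cL$ that is orthogonal to $\cF_\cI$ therefore lies in $\Ran\cL$, and is zero.

Finally, for real $s\neq0$, $\omega_s$ is the unique solution of a linear system whose coefficients are affine in $s$. Cramer's rule for the normal equations shows that it is rational in $s$. Being bounded on $\R\setminus\{0\}$, it has no pole on $\R\cup\{\infty\}$. \ep

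The second lemma will identify the states that are stationary for all reservoirs.

\begin{lem}\label{lem:common}
Assume {\bf Diss} and $\lambda_j\neq0$ for all $j$. Let $\rho$ be a faithful state and let $w\in\cB(\cH)$ satisfy
$$
\cD_j(\rho)=\lambda_jw\quad\forall j\in\cJ,\qquad\tr(w\ln\rho)=0 .
$$
Then $\rho=E(\rho)$ and $w=0$.
\end{lem}
\proof: Since $\tr_j\circ\cD_j=0$, we have $\tr_j(w)=0$ for all $j$. As $|\cJ|\geq2$, the operator $\ln E(\rho)$ is a sum of terms each of which acts trivially on some $\cH_j$. Hence $\tr(w\ln E(\rho))=0$. Now $E(\rho)$ is a faithful steady state of $\cD_j$, and
$$
\sigma_{\cD_j}(\rho)=\lambda_j\,\tr\big(w(\ln E(\rho)-\ln\rho)\big)=0 .
$$
By Proposition \ref{prop:stab} i), $\ln\rho-\ln E(\rho)$ commutes with every $\cB(\cH_j)$, so it acts on $\cH_C$ only. Thus $\rho$ has the form $\rho_C\otimes\tau$, and $\cD_j(\rho)=0$. \ep

\section{Hamiltonian drive of arbitrary strength}\label{sec:main}

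Fix a faithful initial state $\eta$. Let $\rho_g^+$ and $\rho_s^j$ be the steady states of $\cL_g$ and $\cL_s^j$ issued from $\eta$. Every faithful steady state of $\cL_g$ arises in this way, and $\eta$ plays no role when the steady state is unique. By Lemma \ref{lem:steady},
$$
\rho_g^+=\rho_0+g\rho_1+g^2\rho_2+O(g^3),\qquad\rho_0>0 .
$$
Letting $g\to0$ in $\cL_g(\rho_g^+)=0$ gives $\cD(\rho_0)=0$, that is $\rho_0=\rho_0^C\otimes\tau$. Equilibrium is expressed by the following condition, which involves neither $g$, nor the rates, nor the coefficients $\lambda=(\lambda_j)_{j\in\cJ}$.

\medskip
\noindent{\bf Eq}:\\
There is a faithful state $\rho_C$ on $\cH_C$ such that $[H,\rho_C\otimes\tau]=0$.

\begin{thm}\label{thm:main}
Assume {\bf Diss}, {\bf Aff} and $\lambda_j\neq0$ for all $j\in\cJ$. The EP of the QRM (\ref{model}) extends to a real analytic function of $g\in\R\cup\{\infty\}$, and
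$$
\sigma(\rho_g^+)=g^2\sigma^{(2)}(\lambda)+O_\lambda(g^3)\quad\mbox{as }g\to0,
$$
where $\sigma^{(2)}$ is a polynomial of degree at most two. Moreover:

i) If {\bf Eq} holds, then $[H,\rho_0]=0$, $\rho_g^+=\rho_0$ and $\sigma(\rho_g^+)=0$ for all $g\neq0$.

ii) If {\bf Eq} fails, then $[H,\rho_0]\neq0$, and there are $c,c'>0$, independent of $g$, such that
\begin{equation}\label{main}
c\,\frac{g^2}{1+g^4}\leq\sigma(\rho_g^+)\leq c'\,\frac{g^2}{1+g^2},\qquad\forall\,g\neq0 .
\end{equation}
In particular, $\sigma^{(2)}(\lambda)>0$.
\end{thm}

Since {\bf Aff} always holds for two reservoirs, the tri-partite case is completely settled.

\begin{cor}\label{cor:tri}
Consider a tri-partite QRM with faithful reset states and an arbitrary Hamiltonian $H$. For every $\lambda\in\R\setminus\{0,1\}$ and every $g\neq0$,
$$
\sigma(\rho_g^+)>0\ \Leftrightarrow\ \sigma^{(2)}(\lambda)>0\ \Leftrightarrow\ [H,\rho_0]\neq0\ \Leftrightarrow\ \mbox{{\bf Eq} fails}.
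$$
\end{cor}

\begin{rem}
The constant $c$ is obtained by compactness. It depends on the model and on $\lambda$, and we do not estimate it. For three or more reservoirs, the theorem can fail without {\bf Aff}, see Section \ref{sec:two}. We do not claim that it fails for every such combination, since the examples of Proposition \ref{prop:opt} are not multi-partite QRMs.
\end{rem}

\begin{rem}\label{rem:even}
Suppose $H$, $\eta$ and the $\tau_j$ are real matrices in a product basis. Complex conjugation then exchanges $\rho_g^+$ with $\rho_{-g}^+$, and $\rho_s^j$ with $\rho_{-s}^j$. The EP is thus even in $g$, and the error term is $O_\lambda(g^4)$.
\end{rem}

\proof\ of Theorem \ref{thm:main}: We start with the expansion and the upper bound. Stationarity reads $ig[H,\rho_g^+]=\cD(\rho_g^+)$, so that
\begin{equation}\label{current}
\cL^j_{\lambda_jg}(\rho_g^+)=(\cD_j-\lambda_j\cD)(\rho_g^+),\qquad\sigma(\rho_g^+)=\sum_j\tr\Big((\cD_j-\lambda_j\cD)(\rho_g^+)\,\ln\rho^j_{\lambda_jg}\Big).
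\end{equation}
By Lemma \ref{lem:steady}, the last expression is analytic on $\R\cup\{\infty\}$, hence bounded. It is non-negative, and it vanishes at $g=0$ because $\cD_j(\rho_0)=0$. It is therefore $O(g^2)$, which proves the upper bound in (\ref{main}). With $\ln\rho_s^j=Q_0^j+sQ_1^j+O(s^2)$, the coefficient of $g^2$ is the polynomial
$$
\sigma^{(2)}(\lambda)=\sum_j\tr\Big((\cD_j-\lambda_j\cD)(\rho_2)\,Q_0^j+\lambda_j(\cD_j-\lambda_j\cD)(\rho_1)\,Q_1^j\Big).
$$

Suppose {\bf Eq} holds. Then $\rho_C\otimes\tau$ is a faithful steady state of every $\cL_s^j$. By Remark \ref{rem:indep} we may use it in (\ref{eptot}), which gives $\sigma(\rho_g^+)=\tr(\cL_g(\rho_g^+)\ln(\rho_C\otimes\tau))=0$. By Theorem \ref{thm:gen}, $\cD_j(\rho_g^+)=\lambda_jw$ with $w=ig[H,\rho_g^+]$, and $\tr(w\ln\rho_g^+)=0$. Lemma \ref{lem:common} shows that $\rho_g^+$ commutes with $H$ and lies in $\Ker\cD$. It is then stationary for all values of the coupling constant, so it does not depend on $g$, by the uniqueness statement of Lemma \ref{lem:steady}. This proves i).

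\medskip

If {\bf Eq} fails, then $[H,\rho_0]\neq0$ because $\rho_0=\rho_0^C\otimes\tau>0$. It remains to prove the lower bound. Suppose it is false. Then there is a sequence of coupling constants along which $\eps=\sigma(\rho_g^+)^{1/2}$ satisfies
\begin{equation}\label{absurd}
\eps\,\big(|g|+|g|^{-1}\big)\to0 .
\end{equation}
We shall deduce {\bf Eq}. All limits below are taken along this sequence. After extracting a subsequence, $\rho=\rho_g^+$ converges to a faithful state $\mu$, and either $\inf|g|>0$ or $g\to0$.

By Remark \ref{rem:indep}, we may compute the EP with the steady states $\omega_j$ of $\cL^j_{\lambda_jg}$ issued from $\rho$ itself. Two applications of (\ref{unif}) show that $\rho,\omega_j\geq m\un$, with $m>0$ independent of $g$. Theorem \ref{thm:gen}, applied to the Hamiltonian $gH$, gives
\begin{equation}\label{two}
\|[H,X_j]\|^2\leq M\frac{\eps}{|g|},\qquad\|\cL^j_{\lambda_jg}(\rho)\|^2\leq M\big(|g|\eps+\eps^2\big),
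\end{equation}
where $X_j=\ln\rho-\ln\omega_j$. Here and below, $M$ is independent of $g$.

\medskip
\noindent{\it Case $\inf|g|>0$.} By (\ref{absurd}), (\ref{two}) and (\ref{current}), $\cD_j(\mu)=\lambda_j\cD(\mu)$ for all $j$. Moreover $\tr(\cD(\rho)\ln\rho)=ig\,\tr([H,\rho]\ln\rho)=0$, hence $\tr(\cD(\mu)\ln\mu)=0$. Lemma \ref{lem:common} yields $\mu=E(\mu)$ and $\cD(\mu)=0$. Thus $i[H,\rho]=\cD(\rho)/g\to0$, so $[H,\mu]=0$ and {\bf Eq} holds.

\medskip
\noindent{\it Case $g\to0$.} Here $\mu=\rho_0$ and $\eps=o(g)$. We set $w=i[H,\rho_0]$ and show that $w=0$.

We first prove that $\omega_j\to\rho_0$. The seminorm $Y\mapsto\|[H,Y]\|+\sum_{a,b}\|[V_{j,ab},Y]\|$ has kernel $\cF_{\{j\}}$, so it controls the distance to this subspace. By (\ref{two}) and Proposition \ref{prop:stab} i), $X_j=Y_j+R_j$ with $Y_j\in\cF_{\{j\}}$ and $R_j\to0$. Since $\rho$ and $\omega_j$ agree on $\cF_{\{j\}}$, (\ref{lam}) gives
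$$
\|\rho-\omega_j\|^2\leq\tr\big((\rho-\omega_j)X_j\big)=\tr\big((\rho-\omega_j)R_j\big)\to0 .
$$
The stationarity of $\omega_j$ then implies
\begin{equation}\label{lim1}
\frac{E_j(\omega_j)-\omega_j}{g}=\frac{i\lambda_j}{\gamma_j}[H,\omega_j]\to\frac{\lambda_j}{\gamma_j}\,w .
\end{equation}

Next, (\ref{two}) shows that $\cL^j_{\lambda_jg}(\rho)=o(g)$, which means $\cD_j(\rho_1)=\lambda_jw$ for all $j$. Hence $\cD(\rho_1)=w$ and $E_j(w)=0$ for all $j$, so that $E(w)=0$ and $\cD(w)=-\Gamma w$. Therefore $\rho_1+w/\Gamma\in\Ker\cD=\Ran E$, and
\begin{equation}\label{lim2}
\frac{E(\rho)-\rho}{g}\to E(\rho_1)-\rho_1=\frac w\Gamma .
\end{equation}

We now use an exact identity. Let $\nu$ be a faithful steady state of $\cL_s^\cI$, with $s\neq0$. Let $E_\cI=\prod_{j\in\cI}E_j$, and let $Y=\ln\tr_\cI(\nu)$, where $\tr_\cI$ is the partial trace over the factors in $\cI$. Since $\cD_j^\dagger(Y)=0$ for $j\in\cI$, stationarity gives $\tr(\nu[H,Y])=0$. Since $Y$ commutes with $E_\cI(\nu)$, also $\tr(E_\cI(\nu)[H,Y])=0$. Thus
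\begin{equation}\label{exact}
\tr\Big(\big(E_\cI(\nu)-\nu\big)\big[H,\ln\tr_\cI(\nu)\big]\Big)=0 .
\end{equation}
Define the linear form $f(Y)=i\,\tr(w[H,Y])$. We apply (\ref{exact}) with $(\cI,\nu)=(\{j\},\omega_j)$ and with $(\cI,\nu)=(\cJ,\rho)$, divide by $g$, and pass to the limit using (\ref{lim1}) and (\ref{lim2}). As $\rho_0=\rho_0^C\otimes\tau$, we obtain
$$
f(\ln\rho_0-\ln\tau_j)=0\quad\forall j\in\cJ,\qquad f\Big(\ln\rho_0-\sum_{j\in\cJ}\ln\tau_j\Big)=0 .
$$
Consequently $(|\cJ|-1)f(\ln\rho_0)=0$. But $|\cJ|\geq2$, and by (\ref{lam}),
$$
f(\ln\rho_0)=\tr\big(w\,\Lambda_{\rho_0}(w)\big)\geq\|w\|^2 .
$$
So $w=0$ and {\bf Eq} holds. This proves the lower bound in (\ref{main}), and letting $g\to0$ there gives $\sigma^{(2)}(\lambda)\geq c$. \ep

\begin{rem}
The characterization of zero EP is not specific to resets. Let each $\cD_j$ be any dissipator on $\cH_j$ with a faithful steady state $\tau_j$, whose jump operators and their adjoints generate $\cB(\cH_j)$. The proof of Lemma \ref{lem:common} applies unchanged. Assume {\bf Aff}, $\lambda_j\neq0$ and $g\neq0$, and suppose the total and partial Lindbladians have faithful steady states $\rho$ and $\omega_j$. Then Theorem \ref{thm:gen} shows that $\sigma(\rho)=0$ if and only if $\rho=\rho_C\otimes\tau$ and $[H,\rho]=0$.
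\end{rem}

\section{Examples on $\C^2\otimes\C^2$ and $\C^2\otimes\C^2\otimes\C^2$}

In this section $\cJ=\{A,B\}$, $\lambda_A=\lambda$, and $\tau_\#={\rm diag}(t_\#,1-t_\#)$ in the basis $\{|0\ket,|1\ket\}$, with $0<t_\#<1$. We write $\pi_\#=|0\ket\bra0|$ for the projector on qubit $\#$, and
$$
\beta_\#=\ln\frac{t_\#}{1-t_\#},\qquad p_\#=\tr(\rho_g^+\pi_\#),\qquad I=\gamma_A(t_A-p_A).
$$
Suppose $H$ commutes with $N=\sum_\#\pi_\#$, the sum being over all qubits. As noted in \cite{HJ2}, the tensor power of $\tau_j$, which is proportional to $\e^{\beta_jN}$, is then stationary for $\cL_s^j$. Since $\tr(\cL^A_{\lambda g}(\rho_g^+)N)=I=-\tr(\cL^B_{(1-\lambda)g}(\rho_g^+)N)$, formula (\ref{eptot}) becomes
\begin{equation}\label{flux}
\sigma(\rho_g^+)=(\beta_A-\beta_B)\,I .
\end{equation}

\subsection{Two qubits: sharpness of the bounds}\label{sec:two}

Let $\cH_C=\C$. For $H=|01\ket\bra10|+|10\ket\bra01|$, stationarity gives $\bra01|\rho_g^+|10\ket=ig(p_A-p_B)/\Gamma$ and
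$$
I=2g^2(p_A-p_B)/\Gamma=\gamma_B(p_B-t_B).
$$
Eliminating $p_A$ and $p_B$ in (\ref{flux}), we find
$$
\sigma(\rho_g^+)=\frac{2\gamma_A\gamma_B\,g^2}{\Gamma(\gamma_A\gamma_B+2g^2)}\,(t_A-t_B)(\beta_A-\beta_B).
$$
For $t_A\neq t_B$, this has the order of the upper bound in (\ref{main}).

Now let $H$ be the Pauli matrix $\sigma_x$ on qubit $A$, and suppose $\theta=2t_A-1\neq0$, so that {\bf Eq} fails. The steady state $\nu_s$ of $-is[\sigma_x,\cdot]+\cD_A$ on $\cH_A$ has Bloch vector
$$
\frac{\theta\gamma_A}{\gamma_A^2+4s^2}\,(0,-2s,\gamma_A).
$$
We have $\rho_g^+=\nu_g\otimes\tau_B$, and $\nu_{\lambda g}\otimes\tau_B$ and $\frac12\un\otimes\tau_B$ are steady states of the two partial Lindbladians. By (\ref{current}),
\begin{equation}\label{lower}
\sigma(\rho_g^+)=(1-\lambda)\gamma_A\,\tr\big((\tau_A-\nu_g)\ln\nu_{\lambda g}\big)=\frac{{\rm artanh}\,r}{r}\,\frac{4(1-\lambda)^2\theta^2\gamma_A^3\,g^2}{(\gamma_A^2+4g^2)(\gamma_A^2+4\lambda^2g^2)},
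\end{equation}
where $r=|\theta|\gamma_A(\gamma_A^2+4\lambda^2g^2)^{-1/2}$. For $\lambda\notin\{0,1\}$, this has the order of the lower bound in (\ref{main}).

At $\lambda=1$ the EP (\ref{lower}) vanishes although {\bf Eq} fails, so zero coefficients must be excluded from Theorem \ref{thm:main}. If one adds a third reset qubit on which $H$ does not act, (\ref{lower}) is unchanged. The coefficients $(1,1,-1)$ then give zero EP, so {\bf Aff} cannot be dropped either.

\subsection{The three-qubit chain}

The model of Section 8 in \cite{HJ2} has $\cH_C=\C^2$ and
$$
H=H_{\rm d}+J_\alpha\big(|01\ket\bra10|+|10\ket\bra01|\big)_{AC}+J_\beta\big(|01\ket\bra10|+|10\ket\bra01|\big)_{CB},
$$
where $H_{\rm d}$ is real and diagonal in the canonical basis and $J_\alpha,J_\beta\in\R$. This Hamiltonian commutes with $N$. Assume $J_\alpha J_\beta\neq0$.

Then {\bf Eq} holds if and only if $t_A=t_B$. Indeed, if $t_A=t_B$ we may take $\rho_C=\tau_A$. Conversely, suppose $H$ commutes with $\ln(\rho_C\otimes\tau)$. Averaging over conjugation by $\e^{i\phi N}$, $\phi\in[0,2\pi]$, replaces $\ln\rho_C$ by its diagonal part. So $H$ commutes with $\beta_A\pi_A+\beta_C\pi_C+\beta_B\pi_B$ for some $\beta_C\in\R$. This gives $J_\alpha(\beta_A-\beta_C)=J_\beta(\beta_C-\beta_B)=0$, hence $t_A=t_B$.

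For $t_A\neq t_B$, Theorem \ref{thm:main} and (\ref{flux}) show that the EP is strictly positive, and that the current $I$ has the sign of $t_A-t_B$, for every $g\neq0$ and every $H_{\rm d}$. This determines the sign of the entropy flux $\beta_AI$ into reservoir $A$. By Remark \ref{rem:even}, with a real initial state, the EP and this flux differ from their leading terms by $O(g^4)$. These are the behaviours found numerically in \cite{HJ2}.

\end{document}
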